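\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Infrared resummation and the kinetic equation for long turbulent cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a direct cascade of waves with four-wave scattering. The loop corrections to its kinetic equation are known to diverge at the pumping scale, so that an effective coupling $\mL$ can exceed unity in a long cascade. Earlier resummations keep only bubble diagrams, which is justified when the field has many components. Here we sum the leading infrared divergences of all diagrams for a single-component field. The result is a closed kinetic equation for short waves on a slowly varying Gaussian background of long waves. We derive it explicitly for the frequency $k^\alpha$ and the repulsive vertex $\lambda(p_1p_2p_3p_4)^{\beta/4}$, with $2\alpha<\beta<2$, in two or more dimensions. Its small parameter is the inverse length of the cascade, while $\mL$ is arbitrary. We prove that the renormalized vertex is bounded by a constant times the bare one, and that the flux integrals converge uniformly in the coupling. The ultraviolet divergence of the two-loop bubbles cancels against other diagrams. {\it At $\mL\gg1$ the interaction is neither screened away nor singular, and the stationary spectrum has the Kolmogorov-Zakharov exponent again.} It acquires a new universal amplitude for $\beta<3\alpha$ and a logarithmic factor for $\beta>3\alpha$.
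\end{abstract}

\maketitle

\section{Introduction}

A kinetic equation is the first term of an expansion, and its limits are found by looking at the terms that follow. For a gas out of equilibrium those terms diverge, and infinitely many of them must be summed to correct the transport coefficients \cite{KO}. For weakly interacting waves, the kinetic equation has Kolmogorov-Zakharov (KZ) solutions that carry a flux through scales \cite{ZLF}, and the higher-order terms are known in diagrammatic form \cite{RS1,RSSS}. One would like to know what remains of a cascade once these terms are summed.

Rosenhaus and Falkovich \cite{RF} found that in a direct cascade every loop diverges at the pumping wavenumber $k_0$. The expansion parameter is then an infrared (IR) enhanced coupling $\mL$, which can reach unity while the amplitudes are small at all scales. They also found an ultraviolet (UV) divergence at two loops, and removed it by summing bubble diagrams, which divides the vertex by $1-\mL$. On this basis they predicted strong turbulence of two kinds: a spectrum less steep than KZ if the interaction is screened, and critical balance or bound states if it is enhanced. As they stressed, the bubbles are only a part of the leading diagrams.

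The bubble sum becomes exact for a field with a large number of components \cite{WBB}. In that limit it has since been extended to general vertices \cite{RSch} and used to describe strong inverse cascades \cite{RF2,LRF}. For a single component the one-loop equation has been studied further \cite{RF2,LRF,TKO}, but we know of no controlled result at $\mL\gtrsim1$. Discussing water waves, Falkovich recently listed as open problems the identification of the leading diagrams and the derivation of a closed kinetic equation, and proposed to average over Gaussian long waves from the start \cite{F26}.

In this work we carry out such an average for the Majda-McLaughlin-Tabak (MMT) vertex \cite{MMT}. It is the simplest vertex that has both the asymptotics and the product form used in \cite{RF}. We obtain the kinetic equation at arbitrary $\mL$ and its stationary solutions at $\mL\gg1$. For the systems considered, neither of the two kinds of strong turbulence appears.

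Several ingredients have a history. Summing all diagrams by averaging over a uniform Gaussian field is familiar from disordered conductors \cite{Sad}, and is close to Kraichnan's treatment of sweeping \cite{Kr}. Wave kinetics on a coherent condensate is described in \cite{DNPZ}. Kinetic equations with a mean-field frequency and the bare vertex have been applied to the strongly nonlinear one-dimensional MMT model \cite{LKC}. That the frequency shift can saturate the loop integral was noted in \cite{RF,F26}. We shall see that the fluctuations of the shift and the change of the vertex are as large as the mean-field effect, and we include all three.

{\bf The model}. We take $d\geq2$ and
\be\label{H}
H=\sum_p\omega_p|a_p|^2+\sum_{p_1,\ldots,p_4}\lambda_{1234}\,a_1^*a_2^*a_3a_4\,,
\ee
with $\omega_p=p^\alpha$ and $\lambda_{1234}=\lambda\sqrt{s_1s_2s_3s_4}$, where $s_p=p^\sigma$ and $\sigma=\beta/2$. Sums stand for integrals $d^dp/(2\pi)^d$, and momentum conservation is implied. In terms of $\psi_p=\sqrt{s_p}\,a_p$ the interaction is $\lambda\int|\psi|^4d^dx$. We assume
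\be\label{range}
\lambda>0\,,\qquad 0<2\alpha<\beta<2\,.
\ee
The condition $\beta>2\alpha$ makes $\mL$ grow along the cascade. The condition $\beta<2$ will keep three-wave processes forbidden.

The KZ spectrum with energy flux $P$ is
\be\label{KZ}
n_k=\Big(\frac{P}{c_0\lambda^2}\Big)^{1/3}k^{-\gamma}\,,\qquad\gamma=d+\frac{2\beta}{3}\,,
\ee
where $c_0$ is a number. The spectrum is cut off at $k_0$ and at the dissipation wavenumber $k_m$. The local nonlinearity is $\epsilon_k=\lambda k^{\beta+d}n_k/\omega_k$. The IR divergence of the loops is that of the variance $\rho=\la|\psi|^2\ra=\sum_qs_qn_q\propto k_0^{-\beta/6}$. Up to a number, the coupling of \cite{RF} is
\be\label{L}
\mL_k=\frac{\lambda\rho\,s_k}{\omega_k}=\Big(\frac{k}{k_*}\Big)^{\sigma-\alpha}\simeq\epsilon_k\Big(\frac{k}{k_0}\Big)^{\beta/6},
\ee
which defines $k_*$.

We consider weak pumping and a long cascade: $\eta=k_0/k_*\to0$ at fixed $k/k_*$ and $k_m/k_*$. The ratio $k_m/k_*$ is sent to infinity afterwards. In this limit the nonlinearity vanishes both at the pumping, $\epsilon_0\simeq\eta^{\sigma-\alpha}$, and at $k_*$, where it is $\eta^{\beta/6}$. We therefore need the lowest order in $\epsilon_k$ and all orders in $\mL_k$.

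{\bf All orders}. Split $\psi=\phi+\chi$ into long and short waves at a wavenumber between $k_0$ and $k_*$. Since $\epsilon_0\to0$, the field $\phi$ is a Gaussian superposition of free waves with variance $\rho$. We show in the Appendix that the leading divergence of any diagram is obtained by making $\phi$ uniform. The sum over all diagrams is thus an average over
\be\label{g}
g=\lambda|\phi|^2\,,\qquad {\cal P}(g)=\bar g^{-1}e^{-g/\bar g}\,,\qquad\bar g=\lambda\rho\,.
\ee

At given $\phi$, whose phase we absorb into $a_p$, the short waves have the Hamiltonian
\begin{align}
H_g={}&\sum_p\big[(\omega_p+4gs_p)|a_p|^2+gs_p(a_pa_{-p}+{\rm c.c.})\big]\nonumber\\
&+\lambda\int\big[4|\phi|\,|\chi|^2\,{\rm Re}\chi+|\chi|^4\big]d^dx\,.\label{Hg}
\end{align}
Its normal modes $b_p$ have the frequency $\Omega_p$ and the mixing parameter $r_p$,
\begin{gather}
\Omega_p=\sqrt{A_pB_p}\,,\qquad r_p=(B_p/A_p)^{1/4}\,,\label{Om}\\
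A_p=\omega_p+6gs_p\,,\qquad B_p=\omega_p+2gs_p\,.\nonumber
\end{gather}
Their occupation numbers $N_p$ give the spectrum through
\be\label{nN}
n_p=\big\la N_p\,(\omega_p+4gs_p)/\Omega_p\big\ra_g\,.
\ee

The function $\Omega_p$ is strictly concave, so the lowest resonant process is still two-to-two scattering. Eliminating the cubic term gives its amplitude $\lambda_{1234}Z_{1234}$, where
\be\label{Z}
Z_{1234}=\!\!\sum_{(ij)(lm)}\!\bigg[\frac{E_{ij}E_{lm}}{8}+\frac{gs_Q}{4}\sum_{\tau=\pm1}\frac{V^{-\tau}_{ij}V^{\tau}_{lm}}{\tau\nu-\Omega_Q}\bigg].
\ee
The outer sum runs over the three ways of splitting the quartet into pairs. We assign the signs $\tau_1=\tau_2=1$ and $\tau_3=\tau_4=-1$. The exchanged wave has momentum ${\bf Q}=\tau_i{\bf p}_i+\tau_j{\bf p}_j$ and is driven at the frequency $\nu=\tau_i\Omega_i+\tau_j\Omega_j$. The numerators are
\begin{align}
E_{ij}&=r_ir_j-\tau_i\tau_j/(r_ir_j)\,,\label{EV}\\
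V^\tau_{ij}&=r_iE_{jQ}+r_jE_{iQ}+r_QE_{ij}\quad\text{with }\tau_Q=\tau\,.\nonumber
\end{align}
With the notation $f_{12;34}=f_1+f_2-f_3-f_4$, the renormalized kinetic equation is
\begin{align}
\frac{\partial N_1}{\partial t}=I_g[N]={}&16\pi\!\!\sum_{p_2,p_3,p_4}\!\!\lambda_{1234}^2Z_{1234}^2\,\delta(\Omega_{12;34})\nonumber\\
&\times N_1N_2N_3N_4\,(N^{-1})_{12;34}\,.\label{KE}
\end{align}

Equation \eqref{KE} holds at each point of space, with the local value $g({\bf x},t)$. Indeed, in units of the wave frequency at $k_*$, the background changes at the rate $\eta^\alpha$ and collisions act at the rate $\eta^{\beta/3}$. Propagation and refraction act at the rate $\eta$ and are negligible.

Comparing the first two rates gives two regimes. For $\beta<3\alpha$ collisions are faster, and the short waves form a stationary cascade at the instantaneous $g$, that is, $I_g[N]=0$. For $\beta>3\alpha$ the background is faster. Then $N_k$ is uniform in space and obeys
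\be\label{KEav}
\frac{\partial N_k}{\partial t}=\int_0^\infty\frac{dg}{\bar g}\,e^{-g/\bar g}\,I_g[N]\,.
\ee
At first order in $\bar g$ this reproduces the IR divergence of the known one-loop equation. The average multiplies the term of order $g^m$ by $m!$, so the series is not geometric. For example, the function averaged in \eqref{nN} has a branch point at $gs_p/\omega_p=-1/6$. The expansion of $n_p/N_p$ in $\mL_p$ therefore diverges, and \eqref{nN} is its Borel sum.

{\bf Convergence}. Consider a quartet with $p_1,p_3\simeq q$ and $p_2,p_4\simeq K\gg q$. Keeping the frequency shifts to first order, the term of \eqref{Z} in which waves 1 and 2 merge is
\be\label{pole}
\frac{4gs_{1+2}}{\omega_1+\omega_2-\omega_{1+2}-4g(s_{1+2}-s_2-s_1)}\,.
\ee
The bubble sum corresponds to retaining only $s_{1+2}$ in the bracket. That produces powers of $gs_K/\omega_q$, which are the UV divergences of \cite{RF}, as well as a pole at positive $g$. However, the background shifts the incoming wave 2 by almost the same amount as the intermediate wave, and the two shifts cancel. We exhibit this cancellation at two loops in the Appendix.

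To all orders, we prove there that on the resonant manifold
\be\label{bound}
|Z_{1234}|\leq C(\alpha,\beta)\quad\text{for all }g\geq0\,.
\ee
The vertex thus has no pole at any coupling. We also prove that, for an isotropic spectrum $N_k=hk^{-\gamma}$, the quartets in the octaves around $q$ and $K$ contribute to the energy flux at most
\be\label{local}
C(d,\alpha,\beta)\,\lambda^2h^3\,(q/K)^{2-5\beta/6}\,.
\ee
The exponent exceeds $1/3$. The flux therefore converges in both the IR and the UV, uniformly in $g$. The pumping scale enters the collision integral only through $g$, and the dissipation scale drops out of it.

{\bf Strong coupling}. When $gs_p\gg\omega_p$, we have $\Omega_p=\sqrt{12}\,gs_p$ and $r_p^4=1/3$. The vertex \eqref{Z} becomes
\begin{align}
Z_\infty={}&\frac32+\frac{s_{1+2}^2}{(s_1+s_2)^2-s_{1+2}^2}\nonumber\\
&+\sum_{j=3,4}\frac{s_{1-j}^2}{(s_1-s_j)^2-s_{1-j}^2}\,.\label{Zinf}
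\end{align}
It is independent of $g$ and homogeneous of degree zero. It does not vanish identically: for a head-on collision, ${\bf p}_2=-{\bf p}_1$, it equals $-1/2$. The renormalized interaction thus has a new shape, but the same order of magnitude and the same degree $\beta$ as the bare one. The dispersion exponent changes from $\alpha$ to $\beta/2$, which does not affect the exponent of an energy cascade.

For $\beta<3\alpha$ the flux $P$ passes through $k_*$ unchanged, and $g$ cancels from its expression at large $k$. The constant-flux solution is
\be\label{fast}
n_k=\frac{2}{\sqrt3}\Big(\frac{P}{c_\infty\lambda^2}\Big)^{1/3}k^{-d-2\beta/3}\,,\quad k\gg k_*\,.
\ee
Here $c_\infty$ is the finite positive number \eqref{cinf}, which depends only on $d$ and $\beta$. Although the terms of the perturbation series grow as $k_0\to0$, the spectrum \eqref{fast} does not contain $k_0$.

For $\beta>3\alpha$ we must use \eqref{KEav}. At large $g$ the collision integral falls as $1/g$, so its average is logarithmic, collecting equal contributions from each octave between $\bar g/\mL_k$ and $\bar g$. In addition, the long waves do work on the short ones, whose distribution lags behind the changing frequencies. The balance of the two effects gives, to leading logarithmic order,
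\be\label{slow}
n_k\propto k^{-d-2\beta/3}\,(\ln\mL_k)^{(\mu-1)/3}\,,\quad k\gg k_*\,.
\ee
The number $\mu$ is given by the convergent integral \eqref{mu} and is strictly positive.

In both cases the nonlinearity of the dressed waves at $k\gg k_*$ is $\lambda k^{\beta+d}n_k/\Omega_k\simeq(k_0/k)^{\beta/6}$ for typical $g$, up to the logarithm. It decreases along the cascade.

{\bf Discussion}. We have summed the leading IR divergences for a single-component field and obtained the kinetic equation \eqref{KE}. It confirms the conclusion of \cite{RF} that the bare equation fails at $\mL\simeq1$. For the class \eqref{range}, what lies beyond that point is weak turbulence of dressed waves.

Equation \eqref{KE} is derived at the usual level of wave-turbulence theory. It uses Gaussian statistics of weakly nonlinear waves and the standard closure, in a limit where the parameter of that closure vanishes. It is not a theorem about the underlying dynamics. The bounds \eqref{bound} and \eqref{local} are proved. The spectra \eqref{fast} and \eqref{slow} are asymptotic stationary solutions. We have not constructed the crossover at $k\simeq k_*$, studied stability, or solved the borderline case $\beta=3\alpha$.

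The dispersion law \eqref{Om} also shows what changes outside \eqref{range}. For $\beta>2$ it becomes convex at large $k$, and three-wave resonances open. For $\lambda<0$ one has $\Omega_k^2<0$ when $1/6<|g|s_k/\omega_k<1/2$. Waves with wavenumber $k$ are then unstable in a fraction $e^{-1/(6|\mL_k|)}-e^{-1/(2|\mL_k|)}$ of space, which is invisible at any order in $\mL$. It is for attraction that one should look for strong turbulence in this model.

Water waves are not covered by our calculation. There the field with the divergent variance is the orbital velocity, and a uniform velocity can be removed from the Euler equations by a Galilean transformation. This suggests that the powers of $\mL$ may cancel from equal-time spectra once the five- and six-wave terms of the Hamiltonian are restored. We have not verified this.

\newpage
\onecolumngrid
\appendix

\section{Derivation and analysis of the resummed kinetic equation}

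In this appendix we first sum the divergent diagrams and compute the vertex. We then compare with the loop expansion, prove the bounds \eqref{bound} and \eqref{local}, and derive the stationary spectra.

\subsection{Sum of the infrared-divergent diagrams}

The equation of motion is
\be\label{eom}
i\partial_t\psi_p=\omega_p\psi_p+2\lambda s_p\,(|\psi|^2\psi)_p\,.
\ee
We use units with $k_*=1$, take Gaussian initial data, and at first keep the time and $k_m$ fixed. Iterating \eqref{eom} expresses $\psi_p(t)$ as a sum of trees whose leaves are the initial amplitudes. The weight of a tree is a product of factors $\lambda s_p$ and of time integrals of $e^{\pm i\omega_pt}$. It is a bounded continuous function of the momenta of the leaves, including at zero momentum. Averaging joins the leaves in pairs, in all possible ways, and each pair is integrated with the measure $s_qn_q\,d^dq$. This measure is the only source of IR divergence.

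Divide the measure into a long part, $q<k_c$, and a short part, $q>k_c$. We let $k_c\to0$ with $k_c/k_0\to\infty$. The long part has total weight $\rho\,[1-O((k_0/k_c)^{\beta/6})]$ and concentrates at $q=0$. By continuity, a diagram with $m$ long pairs equals, to leading order, $\rho^m$ times the same diagram with those $m$ momenta set to zero. This holds for every topology.

A Gaussian field whose spectrum is concentrated at $q=0$ is a constant complex Gaussian number $\phi$, with $\la|\phi|^{2m}\ra=m!\,\rho^m$. By Wick's theorem, the sum over all placements of the long pairs is the average over $\phi$ of the diagrams for the initial condition $\psi=\phi+\chi$. The number $\phi$ does not evolve, because both $\omega_p$ and $s_p$ vanish in \eqref{eom} at $p=0$. This gives \eqref{g}. Substituting $\psi=\phi+\chi$ into $\lambda\int|\psi|^4$ gives \eqref{Hg}. The reduction to a uniform background applies equally to any vertex for which $\lambda_{1234}/\sqrt{s_1s_2s_3s_4}$ is bounded and stays continuous as one or two of its momenta go to zero.

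On longer times $\phi$ varies, over distances $1/k_0$ and times $1/\omega_0$, where $\omega_0=k_0^\alpha$. For these modes the nonlinear term in \eqref{eom}, including the reaction of the short waves, is smaller than the linear one by $\lambda\rho s_{k_0}/\omega_0\simeq\epsilon_0$. We may therefore treat $\phi$ as a free Gaussian field. The transformation from $a_p$ to $b_p$ is a smooth function of $\phi$ and $\phi^*$, also at $\phi=0$, and $\omega_0/\Omega_k\to0$. The short waves then obey the kinetic equation of geometrical optics \cite{ZLF},
\be\label{WKB}
\partial_tN+\partial_{\bf k}\Omega\cdot\nabla N-\nabla\Omega\cdot\partial_{\bf k}N=I_{g({\bf x},t)}[N]\,.
\ee
The collision integral is taken at frozen $g$ because the sum over quartets dephases in a time of order $1/\Omega_k\ll1/\omega_0$. Note that the large random phase $\int\Omega_k\,dt$ is never expanded.

At $k\simeq k_*$ the gradient terms in \eqref{WKB} have the rate $k_0\,\partial_k\Omega\simeq\eta$. The collision rate is $\epsilon_k^2\Omega_k\simeq\eta^{\beta/3}$, which is larger. Dropping the gradient terms gives \eqref{KE}.

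The position of $k_c$ is immaterial. A wave with $k_0\ll q\ll k$, if counted as long, changes $g$ by a relative amount $(k_0/q)^{\beta/12}$. Since $\alpha<1$, it outruns the short waves, $\omega_q\gg q\,\partial_k\Omega$. It therefore makes $k$ oscillate by the small relative amount $(k_0/q)^{\beta/12}(q/k)^{1-\alpha}$. A cumulative effect requires the beating of two such waves. That is the part of the collision integral bounded by \eqref{local}, and it vanishes as $q/k\to0$.

For $\beta>3\alpha$, we integrate \eqref{KE} over a time that is long compared with $\eta^{-\alpha}$ and short compared with $\eta^{-\beta/3}$. During this time $N$ hardly changes. At a fixed point, $\phi$ is a stationary Gaussian process with a continuous spectrum, and hence is ergodic. The time average is then the average over \eqref{g}, which gives \eqref{KEav}.

For $\beta<3\alpha$, we can choose a wavenumber $q\ll k_*$ at which collisions are already much faster than $\omega_0$. Below $q$ the collision integral is independent of $g$ up to terms of order $\mL_q\to0$, so the same flux $P$ crosses $q$ at every point. Above $q$ the time derivative in \eqref{KE} is negligible. The spectrum there solves $I_g[N]=0$ with the flux $P$.

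\subsection{The renormalized vertex}

Take $\phi>0$ and write $\chi=\chi_1+i\chi_2$, with $\chi_1$ and $\chi_2$ real in position space. The quadratic part of \eqref{Hg} is $\sum_p(A_p|\chi_{1p}|^2+B_p|\chi_{2p}|^2)/s_p$. The canonical transformation
\be\label{Bog}
\chi_{1p}=\frac{\sqrt{s_p}}{2}\,r_p\,(b_p+b^*_{-p})\,,\qquad
\chi_{2p}=\frac{\sqrt{s_p}}{2i\,r_p}\,(b_p-b^*_{-p})
\ee
turns it into $\sum_p\Omega_p|b_p|^2$. For an even spectrum, $\la|a_p|^2\ra=\frac12(r_p^2+r_p^{-2})N_p$ at given $g$, which is \eqref{nN}.

According to \eqref{Bog}, an amplitude $b$ ($\tau=1$) or $b^*$ ($\tau=-1$) enters the vector $(\chi_1,\chi_2)$ with the coefficient $\frac12\sqrt s\,{\bf e}$, where ${\bf e}=(r,-i\tau/r)$. The bilinear product ${\bf e}_i\cdot{\bf e}_j$ is $E_{ij}$. Differentiating the cubic term $4\lambda\phi\,\chi_1(\chi_1^2+\chi_2^2)$ and the quartic term $\lambda(\chi_1^2+\chi_2^2)^2$ with respect to three and four amplitudes gives
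\be\label{vert}
{\cal V}=\lambda\phi\sqrt{s_is_js_Q}\,\big(r_iE_{jQ}+r_jE_{iQ}+r_QE_{ij}\big)\,,\qquad
{\cal W}=\frac\lambda2\sqrt{s_1s_2s_3s_4}\sum_{(ij)(lm)}E_{ij}E_{lm}\,.
\ee

The cubic term is nonresonant, by \eqref{tri} below, and is eliminated in the standard way \cite{ZLF,Kras}. The product of the amplitudes $i$ and $j$ oscillates as $e^{-i\nu t}$. Through the cubic term it drives $b_Q$ with the coefficient ${\cal V}/(\nu-\Omega_Q)$, where $\tau_Q=-1$ in ${\cal V}$. It drives $b^*_{-Q}$ with the coefficient ${\cal V}/(-\nu-\Omega_Q)$, where $\tau_Q=1$. The driven wave then enters a second cubic vertex, with the pair $(lm)$, carrying the opposite sign $\tau_Q$. The total amplitude on the resonant manifold is
\be
{\cal W}+\lambda g\sqrt{s_1s_2s_3s_4}\sum_{(ij)(lm)}s_Q\sum_{\tau=\pm1}\frac{V^{-\tau}_{ij}V^\tau_{lm}}{\tau\nu-\Omega_Q}\,.
\ee
In the normalization of \eqref{H}, the fourth derivative of the Hamiltonian is four times the vertex. Equating the amplitude to $4\lambda_{1234}Z_{1234}$ gives \eqref{Z}.

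At strong coupling $r^4=1/3$ for all waves. Then $E_{ij}^2$ is $16/3$ for opposite signs and $4/3$ for equal signs, so the first term of \eqref{Z} sums to $(16/3+16/3+4/3)/8=3/2$. The cubic factor is $3r^3-3/r=-2/r$ when its three signs are equal, and $3r^3+1/r=2/r$ otherwise. Every product $VV$ in \eqref{Z} is therefore $4\sqrt3$. Using $gs_Q=\Omega_Q/\sqrt{12}$, each splitting contributes
\be
\frac{\Omega_Q}{2}\Big(\frac1{\nu-\Omega_Q}-\frac1{\nu+\Omega_Q}\Big)=\frac{\Omega_Q^2}{\nu^2-\Omega_Q^2}\,,
\ee
and we obtain \eqref{Zinf}.

\subsection{One and two loops}

At $g=0$ we have $r=1$. Then $E_{ij}=2$ for opposite signs and $E_{ij}=0$ for equal signs. Likewise $V=4$, unless its three signs are equal, in which case $V=0$. The first term of \eqref{Z} sums to $1+O(g^2)$. Hence $\Omega_p=\omega_p+4gs_p+O(g^2)$ and
\be\label{Z1}
Z=1+4g\bigg[\frac{s_{1+2}}{\omega_1+\omega_2-\omega_{1+2}}+\sum_{i=1,2}\sum_{j=3,4}\frac{s_{i-j}}{\omega_i-\omega_j-\omega_{i-j}}\bigg]+O(g^2)\,.
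\ee
Apart from the frequency shift, the one-loop correction multiplies the integrand of the kinetic equation by $1+2\mL_++8\mL_-$ \cite{RS1,LRF}. For our vertex,
\be
\mL_+=2\lambda\sum_{p_5,p_6}s_5s_6\frac{n_5+n_6}{\omega_{12;56}}\,,\qquad
\mL_-=2\lambda\sum_{p_5,p_6}s_5s_6\frac{n_6-n_5}{\omega_{16;35}}\,.
\ee
The regions $p_5\to0$ and $p_6\to0$ give
\be
\mL_+\to\frac{4\bar gs_{1+2}}{\omega_1+\omega_2-\omega_{1+2}}\,,\qquad
\mL_-\to\frac{2\bar gs_{1-3}}{\omega_1-\omega_3-\omega_{1-3}}+\frac{2\bar gs_{2-4}}{\omega_2-\omega_4-\omega_{2-4}}\,.
\ee
After symmetrization in $3\leftrightarrow4$, the factor $1+2\mL_++8\mL_-$ coincides with $\la Z^2\ra_g$ computed from \eqref{Z1}.

At two loops, let $D$ be the denominator of \eqref{pole} at $g=\bar g$, so that it includes the mean frequency shifts. We expand \eqref{pole} in $g-\bar g$ and use $\la g(g-\bar g)\ra_g=\bar g^2$. The term with a double pole in $D$ is
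\be\label{two}
\frac{16\bar g^2s_{1+2}^2}{D^2}-\frac{16\bar g^2s_{1+2}(s_2+s_1)}{D^2}\,.
\ee
Corrections to the numerator of \eqref{pole} give only a simple pole at this order. The first term of \eqref{two} is $\mL_+^2$, the two-loop bubble. It grows as $K^\beta$, which is the divergence found in \cite{RF}. The second term comes from diagrams in which the two long lines end on an external wave. Since $s_{1+2}-s_2=O(s_Kq/K)$, it cancels the $K^\beta$ growth. The crossed channel works in the same way, with $s_{1+2}\to s_{2-3}$ and $s_1\to-s_3$. Here our conclusion differs from that of \cite{RF}, where the non-bubble diagrams were estimated to be subleading.

\subsection{Bound on the vertex}

From now on, the constants in $\lesssim$ and $O(\cdot)$ depend only on $d,\alpha,\beta$, and in particular not on $g$. The functions $A_p$ and $B_p$ are combinations of $p^\alpha$ and $p^\sigma$ with non-negative coefficients. It follows that
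\be\label{basic}
\alpha\leq\frac{p\,\Omega'}{\Omega}\leq\sigma<1\,,\qquad gs_p\leq\frac{\Omega_p}{\sqrt{12}}\,,\qquad\frac13\leq r^4\leq1\,,\qquad|p\,r'|\lesssim1\,.
\ee
The identity $\Omega''/\Omega=\frac12(A''/A+B''/B)-\frac14(A'/A-B'/B)^2$ shows that $-p^2\Omega''/\Omega$ lies between two positive constants. In particular, $\Omega$ is concave.

Let $a\leq b$ and $c\leq a+b$ be wavenumbers. By concavity, and because $\Omega_p/p$ decreases, $\Omega_c\leq\Omega_b+a\Omega_b'\leq\Omega_b+\sigma a\Omega_b/b\leq\Omega_b+\sigma\Omega_a$. Thus for the sides of any triangle
\be\label{tri}
\Omega_a+\Omega_b-\Omega_c\geq(1-\sigma)\min(\Omega_a,\Omega_b)\,.
\ee
This excludes the decay of one wave into two or three.

Next we show that a resonant quartet has at most two scales. Label it so that $p_1\leq p_2$ and $p_3\leq p_4$. By \eqref{tri} and the resonance condition,
\be
(1-\sigma)\Omega_3\leq\Omega_3+\Omega_4-\Omega_{3+4}=\Omega_1+\Omega_2-\Omega_{1+2}\leq2\Omega_1\,.
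\ee
The same holds with 1 and 3 exchanged, and resonance also gives $1/2\leq\Omega_2/\Omega_4\leq2$. By the first inequality in \eqref{basic}, $p_1$ and $p_3$ are comparable, say of order $q$. Likewise $p_2$ and $p_4$ are of order $K\geq q$.

The factors $E$ and $V$ are bounded. By \eqref{basic} and \eqref{tri}, each exchange term in \eqref{Z} is $\lesssim\Omega_Q/\min(\Omega_i,\Omega_j,\Omega_Q)$. Either pair of the splitting may be used as $(ij)$ here, since on resonance they give the same denominators. This proves \eqref{bound} for $K\leq Mq$, with any fixed $M$.

Now let $K>Mq$ with $M$ large, and define
\be
w=\frac{q\,\Omega_K}{K\,\Omega_q}\leq\Big(\frac qK\Big)^{1-\sigma}.
\ee
The splitting $(13)(24)$ is bounded, as is seen by choosing $(ij)=(24)$. In the other two splittings we take $(ij)=(12)$ and $(ij)=(23)$. Their $\tau=-1$ terms have denominators of order $\Omega_K$ and are bounded too. The two $\tau=1$ terms have the denominators
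\be
D_1=\Omega_1+\Omega_2-\Omega_{2+1}\,,\qquad D_2=\Omega_2-\Omega_3-\Omega_{2-3}\,,\qquad|D_{1,2}|\gtrsim\Omega_q\,.
\ee
On resonance their sum is a second difference:
\be
D_1+D_2=\Omega_{2+1-3}-\Omega_{2+1}-\Omega_{2-3}+\Omega_2=O(\Omega_Kq^2/K^2)\,.
\ee

Each cubic factor in these two terms contains one wave $i\in\{1,3\}$ and two waves of order $K$ with opposite signs. For the latter two, $r=r_2+O(q/K)$. Equation \eqref{EV} then gives $V=r_i(3r_2^2+r_2^{-2})+O(q/K)$, whatever the sign $\tau_i$. Also $s_Q=s_2[1+O(q/K)]$. The two terms therefore add up to
\be
\frac{gs_2}{4}\,r_1r_3\,(3r_2^2+r_2^{-2})^2\,\frac{D_1+D_2}{D_1D_2}+O\Big(\frac{gs_K}{\Omega_q}\frac qK\Big)=O(w^2+w)\,.
\ee
This completes the proof of \eqref{bound}.

\subsection{Convergence of the collision integral}

For an isotropic function $f$, the rate of change of $\sum_kf_kN_k$ due to collisions is, in symmetrized form,
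\be\label{weak}
\mF_g[f]=4\pi\sum_{p_1,\ldots,p_4}\lambda_{1234}^2Z_{1234}^2\,\delta(\Omega_{12;34})\,N_1N_2N_3N_4\,(N^{-1})_{12;34}\,f_{12;34}\,.
\ee
Assume that $N$ is isotropic and that $N_p+|pN_p'|\lesssim hp^{-\gamma}$. Consider the quartets in the octaves around $q$ and $K$, and let $F$ be the largest value of $|df/d\Omega|$ at those two scales. Since $\Omega_{12;34}=0$, any constant may first be subtracted from $df/d\Omega$. We claim that the absolute value of the integrand, summed over these quartets, is
\be\label{oct}
\lesssim\lambda^2h^3F\,(q/K)^{2-5\beta/6}\,.
\ee

Let first $K>Mq$. We fix ${\bf p}_1$, ${\bf p}_2$ and the direction of ${\bf p}_3$, and integrate the delta function over $p_3$. The derivative of $\Omega_3+\Omega_4$ is at least $\Omega_3'-\Omega_4'\gtrsim\Omega_q/q$, because $\Omega_4'/\Omega_3'=O(w)$. The measure of the resonant quartets is thus $\lesssim q^{2d}K^d/\Omega_q$. The squared vertex is $\lesssim\lambda^2(qK)^\beta$ by \eqref{bound}. Resonance gives $|\Omega_1-\Omega_3|=|\Omega_2-\Omega_4|\lesssim\Omega_Kq/K=w\Omega_q$. Consequently $|f_{12;34}|\lesssim F\Omega_Kq/K$, and the factor containing the occupation numbers obeys
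\be
|N_2N_4(N_3-N_1)+N_1N_3(N_4-N_2)|\lesssim h^3\Big(wK^{-2\gamma}q^{-\gamma}+\frac qK\,q^{-2\gamma}K^{-\gamma}\Big)\lesssim h^3\,\frac qK\,q^{-2\gamma}K^{-\gamma}\,.
\ee
The last step uses $\gamma>\sigma$. The product of the four estimates is $\lambda^2h^3F(\Omega_K/\Omega_q)(q/K)^{2-\beta/3}$. Since $\Omega_K/\Omega_q\leq(K/q)^{\beta/2}$, we obtain \eqref{oct}.

For $K\leq Mq$ it suffices to show that the resonant measure is bounded in units with $K=\Omega_K=1$. Let $\vartheta_p\geq0$ be a smooth cutoff that covers the relevant wavenumbers and vanishes near $p=0$. Then
\be
\sum_{p_1,\ldots,p_4}\vartheta_1\vartheta_2\vartheta_3\vartheta_4\,\delta(\Omega_{12;34})=\int\frac{dt}{2\pi}\,d^dx\,|u|^4\,,\qquad u=\sum_p\vartheta_p\,e^{i{\bf p}\cdot{\bf x}-i\Omega_pt}\,.
\ee
The Hessian of $\Omega$ has the eigenvalues $\Omega''$ and $\Omega'/p$. They are bounded away from zero, and all derivatives of $\Omega$ are bounded, uniformly in $g$. Stationary phase gives $|u|\lesssim(1+|t|)^{-d/2}$, while $\int|u|^2d^dx$ is constant. Hence $\int|u|^4d^dx\lesssim(1+|t|)^{-d}$, which is integrable for $d\geq2$. This proves \eqref{oct}.

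At $g=0$ the estimate also shows that the condition $\beta<3\alpha$, obtained by power counting in \cite{RF}, is not needed for the locality of isotropic spectra. The extra convergence comes from the smallness of $\Omega_1-\Omega_3$ on resonance.

\subsection{Stationary spectra}

Signs are conveniently found with convex test functions, as in \cite{EV}. If $f$ is a convex function of $\Omega$, then on resonance $f_{12;34}$ either vanishes or has the sign of $|\Omega_1-\Omega_2|-|\Omega_3-\Omega_4|$. As a function of $s$, the frequency $\Omega$ is the geometric mean of $s^{\alpha/\sigma}+2gs$ and $s^{\alpha/\sigma}+6gs$, so it is increasing and strictly concave. Therefore $s$ and $p^\gamma=s^{\gamma/\sigma}$ are both strictly convex functions of $\Omega$.

\subsubsection{Fast collisions, $\beta<3\alpha$}

Define $P_g(R)=-\mF_g[\min(\Omega,\Omega_R)]$. Its second derivative with respect to $\Omega_R$ is $\sum_k\delta(\Omega_k-\Omega_R)I_g$. A spectrum with constant $P_g(R)$ is thus stationary. It carries the energy flux $P_g$ and no action flux. Only quartets with waves on both sides of $R$ contribute, and $F\leq1$. Equation \eqref{oct} then gives \eqref{local}, and the sum over octaves converges geometrically.

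For $N_k=hk^{-\gamma}$, rescaling all momenta by $R$ gives
\be
P_g(R)=c(y_R)\,\lambda^2h^3\,,\qquad y_p=gp^{\sigma-\alpha}\,.
\ee
The function $c$ is bounded. Since the convergence is uniform, its limits can be taken octave by octave. They are $c(0)=c_0$ and
\be\label{cinf}
c_\infty=-4\pi\sum_{p_1,\ldots,p_4}Z_\infty^2\,(p_1p_2p_3p_4)^{\sigma-\gamma}\,\delta(s_{12;34})\,(p^\gamma)_{12;34}\,[\min(s,1)]_{12;34}\,.
\ee
Here $p^\gamma$ is strictly convex in $s$ and $\min(s,1)$ is concave, so every quartet contributes a non-negative amount. Also $Z_\infty\neq0$ near the head-on quartets. Hence $0<c_\infty<\infty$.

At $y_k\gg1$ the constant-flux solution is therefore $N_k=(P/c_\infty\lambda^2)^{1/3}k^{-\gamma}$, for every $g$. The regions with $y_k\lesssim1$ occupy a fraction of space of order $1/\mL_k$, which tends to zero. The factor in \eqref{nN} tends to $4/\sqrt{12}$, and we obtain \eqref{fast}.

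\subsubsection{Slow collisions, $\beta>3\alpha$}

We now need a test function that does not depend on $g$, and we take $\min(s,s_R)$. Stationarity of \eqref{KEav} is equivalent to
\be\label{stat}
\int_0^\infty dg\,e^{-g/\bar g}\,\mF_g[\min(s,s_R)]=0\quad\text{for all }R\,.
\ee
Two derivatives with respect to $s_R$ recover the averaged collision integral. By \eqref{oct} there are no boundary terms: cutting off the test function at a small wavenumber $p$ costs $F\lesssim s_p/\omega_p\to0$, and cutting it off at a large one costs $F\lesssim s_R/\omega_p\to0$.

Collisions at a given $g$ do not conserve $\sum_ks_kN_k$. For $N_k=hk^{-\gamma}$, scaling shows that its production rate is proportional to $1/g$. We write this rate as $\mF_g[s]=\mu\,c_\infty\lambda^2h^3/(\sqrt{12}\,g)$, where
\be\label{mu}
\mu=\frac{4\pi\sqrt{12}}{c_\infty}\sum_{p_1,\ldots,p_4}Z_{1234}^2\,(p_1p_2p_3p_4)^{\sigma-\gamma}\,\delta(\Omega_{12;34})\,(p^\gamma)_{12;34}\,s_{12;34}\,\Big|_{g=1}\,.
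\ee
The function $g\,ds/d\Omega$ is bounded. It is $O(y)$ at small $y$ and $1/\sqrt{12}+O(1/y)$ at large $y$. By \eqref{oct}, a pair of octaves contributes $\lesssim(q/K)^{1/3}\min(1,y_K,1/y_q)$ to \eqref{mu}. The integral thus converges and is dominated by $y\simeq1$. Its integrand is non-negative, because $s$ and $p^\gamma$ are both convex in $\Omega$. It is not identically zero, because the convexity is strict and $Z\to1$ at small $y$. Hence $0<\mu<\infty$.

We look for a solution $N_k=h(\ln\mL_k)\,k^{-\gamma}$ in which $h$ is constant at $k\ll k_*$ and varies as a power of its argument at $k\gg k_*$. Let $\ell=\ln\mL_R\gg1$, and consider $\bar ge^{-\ell}\ll g\ll\bar g$, so that $y_R\gg1$. We split $\min(s,s_R)$ into $\min(\Omega,\Omega_R)/(\sqrt{12}\,g)$ and a remainder. The first part gives the flux at the wavenumber $R$. The remainder gives the production, which takes place at $y\simeq1$, where $\ln\mL$ equals $\ell'=\ln(\bar g/g)$. Both sums over octaves converge geometrically, so the slowly varying $h$ can be taken out of each:
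\be\label{bal}
\mF_g[\min(s,s_R)]\approx\frac{c_\infty\lambda^2}{\sqrt{12}\,g}\,\big[\mu\,h^3(\ell')-h^3(\ell)\big]\,.
\ee

The two ends of the integral over $g$ carry no logarithm. For $g\lesssim\bar ge^{-\ell}$ we use $ds/d\Omega\lesssim p^{\sigma-\alpha}$ in \eqref{oct}, and find a contribution $O(\lambda^2h^3(\ell))$ to \eqref{stat}. For $g\gtrsim\bar g$ the exponential cuts off the integral, and the contribution is $O(\lambda^2h^3(\ell)+\lambda^2h^3(0))$. Inserting \eqref{bal} into \eqref{stat} with $dg/g=-d\ell'$, we obtain to leading order
\be
\ell\,h^3(\ell)=\mu\int_0^\ell h^3(\ell')\,d\ell'\qquad\Rightarrow\qquad h^3\propto\ell^{\,\mu-1}\,.
\ee
Both sides grow as $\ell^\mu$. Since $\mu>0$, they dominate the end contributions, and the approximation is consistent. Together with $n_k\to2N_k/\sqrt3$, this gives \eqref{slow}.

\end{document}
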